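# One Label per Weight: A compositional approach to the memory capacity of deep networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network memorises a finite set of inputs if its weights can be chosen to fit any real labels on that set exactly. A network with $W$ parameters memorises at most $W$ points, and known constructions for deep networks reach this bound only up to constant or logarithmic factors. We show that the bound is asymptotically exact: a fully connected network with at least two hidden layers, each of width at least $\mu$, memorises $(1-O(\mu^{-1/2}))W$ generic points. This holds uniformly in the depth, the input dimension and the ratios of the widths, for ReLU, tanh, GELU and the other standard activations. For arbitrary distinct points the capacity is instead asymptotic to the number of weights between hidden layers. The key step is to make one set of neurons both store labels and provide the features on which the next layer stores its own.

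## I. Introduction

How many examples can a given network fit? The question goes back to Cover [5] and Baum [1], and its answer marks the point at which a model becomes overparametrised. For real labels, counting dimensions allows at most one example per parameter. Whether a deep network attains this is less clear: the map from weights to outputs is nonlinear, and even when its image contains an open set, it may miss many label vectors.

The order of magnitude is understood in several settings. Yun, Sra and Jadbabaie [15] fit $4\lfloor m_1/4\rfloor\lfloor m_2/4\rfloor$ points with two ReLU layers of widths $m_1$ and $m_2$, and treat deeper networks by using disjoint pairs of layers. Madden [8] shows that $\Theta(\sqrt n)$ neurons are necessary and sufficient for $n$ generic points when the activation is analytic and not a polynomial. Other bounds for deep networks are tight up to logarithms, for separated or random data [14], [2]. To our knowledge, none of these determines the leading term. In this paper we determine it.

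Consider a network with input dimension $d$, hidden widths $m_1,\dots,m_L$, and activation $\sigma$. It computes
$$h_0=x,\qquad h_\ell=\sigma(A_\ell h_{\ell-1}+b_\ell),\qquad f(x)=v\cdot h_L+c .$$
Write $U=\sum_\ell m_\ell$ for the number of neurons and $\mu=\min_\ell m_\ell$ for the least width. The number of weights between hidden layers and the total number of parameters are
$$H=\sum_{\ell=2}^L m_{\ell-1}m_\ell,\qquad W=dm_1+H+U+m_L+1 .$$

We would like layer $\ell$ to store about $m_{\ell-1}m_\ell$ labels, and we would like these amounts to add when layers are composed. The difficulty is that each layer then has two jobs. Nearly all its incoming weights must vary with the labels. At the same time, nearly all its neurons must present predictable features to the next layer. Dividing the neurons between the two jobs loses a constant factor, so almost every neuron must do both.

We arrange this in two ways. For a smooth activation we separate the jobs by *scale*: to leading order a layer computes the powers of one variable, and it stores labels in a small perturbation of them. For an activation with a corner we separate them by *position*: the same neurons store labels on one part of the data and compute hinge functions on the next.

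Call $\sigma$ *admissible* if it is locally Lipschitz and satisfies at least one of the following:

- on some open interval it is $C^\infty$ and not a polynomial;
- it has a *corner*, a point at which its one-sided derivatives exist and differ.

This includes the logistic function, tanh, softplus, GELU, SiLU, ELU, ReLU, leaky ReLU and hard tanh. Let $n_{\rm gen}$ be the largest $n$ such that generic sets of $n$ points are memorised, and $n_{\rm all}$ the largest $n$ such that all sets of $n$ points are.

**Theorem.** *For every admissible activation and every architecture with $L\ge2$,*
$$\Big(1-\frac{10}{\sqrt\mu}\Big)W\le n_{\rm gen}\le W,\qquad \Big(1-\frac{10}{\sqrt\mu}\Big)H\le n_{\rm all}\le\Big(1+\frac5\mu\Big)H .$$

We note three consequences. First, once all layers are wide, the shape of a network does not affect its generic capacity to leading order. Second, the difference between generic and worst-case data is, to leading order, the number of weights in the first layer. Third, the least number of neurons needed to memorise every set of $n$ points is $(2+o(1))\sqrt n$, whatever depth is allowed.

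### Overview

Section II sets up a language for composing approximate constructions and shows that they yield exact fits. Section III states the main theorem and proves its upper bounds. The lower bounds are treated in Section IV for smooth activations and in Section V for corners. We work through two examples in Section VI, and compare with earlier work in Section VII. The appendices contain the layer-by-layer construction for corners and the counting.

## II. Signals and modules

Fix a set $X\subset\mathbb R^d$ of $n$ points. The network *memorises* $X$ if for every $y\in\mathbb R^X$ some choice of parameters gives $f|_X=y$. Our weights will depend on $y$, so we let intermediate quantities depend on it too.

**Definition II.1.** A *signal* is a continuous map $\mathbb R^X\to\mathbb R^X$, assigning to each label vector $y$ a function on $X$. A *coefficient* is a continuous map $\mathbb R^X\to\mathbb R$.

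Operations on signals are pointwise, and convergence is uniform on compact sets of label vectors. A fixed function on $X$ is a constant signal, and we write $y$ for the identity signal. Affine combinations, polynomials and splines may always have coefficients in this sense. When we call a coefficient *large*, we mean that it exceeds finitely many given coefficients, so it can be chosen continuously.

**Definition II.2.** Layer $\ell$ *realises* a tuple of signals if, for some weights and biases depending continuously on $y$, each entry is an affine combination of the coordinates of $h_\ell$. It *supplies* a tuple if that tuple is a limit of realised tuples.

Supplied tuples are closed under limits and under forming affine combinations of their entries. Layer $0$ supplies every tuple of affine functions of $x$.

**Definition II.3.** There is a *module of size $m$* from a tuple $u$ to a tuple $v$, written $u\Rightarrow_m v$, if $v$ is a limit of tuples of affine combinations of $\sigma(w_1),\dots,\sigma(w_m)$. Here the $w_i$ are affine combinations of the entries of $u$, and may vary along the limit.

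Modules compose in parallel and in series.

**Proposition II.4.**

1. *If $u\Rightarrow_m v$ and $u\Rightarrow_{m'}v'$, then $u\Rightarrow_{m+m'}(v,v')$.*
2. *If layer $\ell$ supplies $u$, and $u\Rightarrow_m v$ with $m\le m_{\ell+1}$, then layer $\ell+1$ supplies $v$.*

*Proof.* The first claim is immediate. For the second, let $w_1,\dots,w_m$ be affine combinations of $u$. They are jointly a limit of tuples realised by layer $\ell$. Use those tuples as pre-activations in layer $\ell+1$, giving any spare neurons zero weights. Since $\sigma$ is uniformly continuous on bounded sets, layer $\ell+1$ supplies $(\sigma(w_i))_i$. Now take affine combinations and limits. ∎

We keep track of continuity because it lets us remove all approximation errors at the end.

**Proposition II.5.** *If layer $L$ supplies the signal $y$, then the network memorises $X$.*

*Proof.* Fix labels $y_0$. Choose a realised signal $g$ with $\|g(y)-y\|\le1$ on the closed unit ball about $y_0$. The continuous map $y\mapsto y_0+y-g(y)$ sends this ball to itself. By Brouwer's theorem it has a fixed point, and there $g(y)=y_0$. ∎

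## III. The capacity of a deep network

We say that *generic* sets of $n$ points are memorised if this holds for all tuples outside a proper algebraic subset of $(\mathbb R^d)^n$.

**Theorem III.1.** *Let $\sigma$ be admissible and $L\ge2$. Then*
$$(1-10\mu^{-1/2})W\le n_{\rm gen}\le W,\qquad (1-10\mu^{-1/2})H\le n_{\rm all}\le H+2U+1\le(1+5\mu^{-1})H .$$

*Proof.* The map from parameters to $f|_X$ is locally Lipschitz. If $n>W$ its image has measure zero, so no set of $n$ points is memorised.

If $X$ lies on the first coordinate axis, only the first column of $A_1$ matters. The number of relevant parameters is then
$$W-(d-1)m_1=H+m_1+m_L+U+1\le H+2U+1\le(1+5\mu^{-1})H. \tag{1}$$
The last step uses $m_1\le H/\mu$, $\sum_{\ell\ge2}m_\ell\le H/\mu$ and $1\le H/\mu$. This proves the upper bounds.

The lower bounds are vacuous if $\mu\le100$. Otherwise they follow from Propositions IV.6 and V.2, together with the estimates in Appendix B. ∎

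**Corollary III.2.** *For admissible $\sigma$, the least number of neurons in a network of any depth that memorises every set of $n$ points is $2\sqrt n+O(n^{1/4})$.*

*Proof.* Two layers of width $\sqrt n+O(n^{1/4})$ suffice by the theorem. Conversely, each weight counted by $H$ joins an odd layer to an even one, so $H\le U^2/4$. Counting parameters on a line gives $n\le U^2/4+3U+1$, which also holds for $L=1$. ∎

From now on we assume $\mu>100$ and put $G=\lfloor\sqrt\mu\rfloor$.

## IV. Smooth activations

Suppose $\sigma$ is $C^\infty$ and not a polynomial on an open interval. A theorem of Corominas and Sunyer i Balaguer [4] (see also [11]) states that this interval contains a point $b$ at which no derivative of $\sigma$ vanishes. Put $\sigma_r=\sigma^{(r)}(b)/r!$, and define
$$B_j(u)=\sum_{r=1}^j\sigma_r\sum_{\substack{i_1+\dots+i_r=j\\ i_1,\dots,i_r\ge1}}u_{i_1}\cdots u_{i_r}.$$
By the chain rule, $B_j(u)$ is the $j$th Taylor coefficient at $0$ of
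$$\varphi(\alpha)=\sigma\Big(b+\sum_i\alpha^iu_i\Big).$$
It depends only on $u_1,\dots,u_j$.

**Lemma IV.1.** $(u_1,\dots,u_M)\Rightarrow_M(B_1(u),\dots,B_M(u))$.

*Proof.* Use the $M$ neurons $\varphi(\varepsilon),\dots,\varphi(M\varepsilon)$ and the constant $\varphi(0)=\sigma(b)$. For $j\le M$, the $j$th forward difference of $\varphi$ at $0$ with step $\varepsilon$ is an affine combination of these. Divided by $j!\,\varepsilon^j$, it equals $\varphi^{(j)}(\xi)/j!$ for some $\xi\in[0,j\varepsilon]$, once $\varepsilon$ is small. This tends to $B_j(u)$ as $\varepsilon\to0$, uniformly for bounded $u$. ∎

Taking $u=(s,0,\dots,0)$ gives $s\Rightarrow_M(s,s^2,\dots,s^M)$. In particular, one neuron can copy a signal.

In each layer we use one large module of this kind and keep $G+1$ neurons in reserve. Set
$$a_\ell=\Big\lfloor\frac{m_\ell-G-1}{G}\Big\rfloor,\qquad M_\ell=Ga_\ell ,$$
so that $M_\ell+G+1\le m_\ell$ and $a_\ell\ge2$. The next definition describes what one layer hands to the next.

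**Definition IV.2.** Layer $\ell$ *carries* a pair of signals $(s,F)$ if there is a sequence of tuples $(q_1,\dots,q_{M_\ell},z)$ supplied by layer $\ell$, and a sequence of real numbers $c$, along which
$$q_{a_\ell}=s^{a_\ell},\qquad q_j\to s^j\quad(1\le j\le M_\ell),\qquad z-c\,s^{M_\ell}\to F .$$

The $q_j$ are the features and $F$ is the stored information. The latter is hidden beneath a possibly huge multiple of $s^{M_\ell}$, which the approximate feature $q_{M_\ell}$ is too inaccurate to cancel. This is why one feature is required to be exact.

**Lemma IV.3 (Writing).** *Let $M=M_\ell$ and $a=a_\ell$, and let $V$ be a vector space of signals. Suppose layer $\ell$ supplies $(F,B_1(u),\dots,B_M(u))$ for every $u\in V^M$. Then for all $s,p_0,\dots,p_{M-a-1}\in V$, it carries*
$$\Big(s,\ F+\sum_{e=0}^{M-a-1}s^ep_e\Big).$$

*Proof.* For $2\le i\le M$, the coefficient of $u_1^{M-i}u_i$ in $B_M$ is
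$$\gamma_i=(M-i+1)\sigma_{M-i+1}\ne0 .$$
Take $u_1=s$, take $u_i=0$ for $2\le i\le a$, and take $u_i=\delta p_{M-i}/\gamma_i$ for $a<i\le M$. Then $q_j=B_j(u)/\sigma_j$ equals $s^j$ for $j\le a$, and tends to $s^j$ as $\delta\to0$ for every $j\le M$. Moreover,
$$B_M(u)=\sigma_Ms^M+\delta\sum_{e=0}^{M-a-1}s^ep_e+O(\delta^2).$$
Put $z=F+B_M(u)/\delta$ and $c=\sigma_M/\delta$, and let $\delta\to0$. ∎

**Lemma IV.4 (Reading).** *Suppose layer $\ell<L$ carries $(s,F)$. Then layer $\ell+1$ supplies $(F,B_1(u),\dots,B_{M_{\ell+1}}(u))$ whenever each $u_i$ is a polynomial in $s$ of degree at most $M_\ell$.*

*Proof.* Fix one term of the sequence in Definition IV.2, and let $\tilde u$ be obtained from $u$ by replacing each $s^j$ with $q_j$. Run three modules in parallel:

- one of size $1$, copying $z$;
- one of size $G$, producing $q_{a_\ell}^G=s^{M_\ell}$;
- one of size $M_{\ell+1}$, producing the $B_j(\tilde u)$.

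By Proposition II.4, layer $\ell+1$ supplies $(z-cs^{M_\ell},B_1(\tilde u),\dots,B_{M_{\ell+1}}(\tilde u))$. Now pass to the limit along the sequence. ∎

The last layer has no successor to perform the cancellation. It also has no features to provide, however, so its perturbation need not be small. We can therefore solve its nonlinear equations directly.

**Lemma IV.5.** *Let $k\ge1$ and $M\ge2$. For every polynomial $P(s)$ of degree less than $k(M-1)$, there are polynomials $u_2,\dots,u_M$ of degree less than $k$ such that*
$$B_M(s^k,u_2,\dots,u_M)=\sigma_Ms^{kM}+P(s).$$
*Their coefficients are polynomial functions of those of $P$.*

*Proof.* Every monomial of $B_M$ other than $\sigma_Mu_1^M$ contains some $u_i$ with $i\ge2$. A monomial containing $u_i$ has at most $M-i+1$ factors, and so has degree less than $k(M-i+1)$ in $s$. Unless it is $\gamma_iu_1^{M-i}u_i$, it has at most $M-i$ factors and degree less than $k(M-i)$.

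Consider the $k$ coefficients of $B_M$ in degrees $k(M-i),\dots,k(M-i+1)-1$. By these bounds, they are $\gamma_i$ times the coefficients of $u_i$, plus polynomials in the coefficients of $u_2,\dots,u_{i-1}$. As $i$ runs from $2$ to $M$, these ranges partition the degrees below $k(M-1)$. We may thus solve for $u_2,\dots,u_M$ in turn. ∎

**Proposition IV.6.** *Let*
$$N_0=\sum_{\ell=2}^LM_{\ell-1}(M_\ell-a_\ell-1),\qquad N_1=(d-1)(M_1-a_1).$$
*Then $n_{\rm all}\ge N_0$ and $n_{\rm gen}\ge N_0+N_1$.*

*Proof.* Let $t$ be an affine function of $x$. Put $e_1=1$, $e_{\ell+1}=e_\ell M_\ell$ and $s_\ell=t^{e_\ell}$. We first show that layer $L$ supplies every signal of the form
$$\sigma_{M_L}t^{e_{L+1}}+\sum_{e=0}^{M_1-a_1-1}t^ep_e(x)+\sum_{\ell=2}^LP_\ell(s_{\ell-1}), \tag{2}$$
where the $p_e$ are affine and $\deg P_\ell\le M_{\ell-1}(M_\ell-a_\ell)$.

Apply Lemmas IV.1 and IV.3 with $F=0$ and $V$ the affine functions of $x$. They show that layer $1$ carries $(s_1,F_1)$, where $F_1=\sum_et^ep_e$.

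Suppose layer $\ell-1$ carries $(s_{\ell-1},F_{\ell-1})$, where $2\le\ell<L$. By Lemma IV.4, we may apply Lemma IV.3 to layer $\ell$, taking $V$ to be the polynomials in $s_{\ell-1}$ of degree at most $M_{\ell-1}$. This space contains $s_\ell$. Grouping terms writes $P_\ell(s_{\ell-1})$ as a polynomial in $s_\ell$ of degree less than $M_\ell-a_\ell$, with coefficients in $V$. Hence layer $\ell$ carries $(s_\ell,F_\ell)$, where $F_\ell=F_{\ell-1}+P_\ell(s_{\ell-1})$.

At layer $L$, use Lemma IV.4 and then Lemma IV.5 with $k=M_{L-1}$ and $M=M_L$. The degree condition holds because $a_L\ge2$. This gives (2).

It remains to see when the free terms of (2) span $\mathbb R^X$. If they do, a linear right inverse provides coefficients, affine in $y$, for which (2) equals $y$. Proposition II.5 then shows that $X$ is memorised.

Among the free terms are the powers $s_{\ell-1}^r$ with $M_{\ell-1}<r\le M_{\ell-1}(M_\ell-a_\ell)$. Their exponents in $t$ lie in $(e_\ell,e_{\ell+1}]$, and these intervals are disjoint. So we have $N_0$ distinct powers of $t$. Given any $N_0$ points, choose $t$ to take distinct positive values on them. By Descartes' rule of signs, a nonzero combination of $N_0$ powers has fewer than $N_0$ positive zeros. These powers therefore span $\mathbb R^X$.

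For generic data, let $t=x_1$ be the first coordinate, and add the $N_1$ monomials $x_1^ex_\nu$ with $0\le e<M_1-a_1$ and $2\le\nu\le d$. We obtain $N_0+N_1$ distinct monomials. They are linearly independent functions, so the determinant of their values at $N_0+N_1$ points is a nonzero polynomial in those points. ∎

## V. Activations with a corner

Write $\rho(u)=\max(u,0)$. If $\sigma$ has one-sided derivatives $\sigma'_-\ne\sigma'_+$ at $b$, then as $\varepsilon\downarrow0$,
$$\frac{\sigma(b+\varepsilon u)-\sigma(b)}{\varepsilon(\sigma'_+-\sigma'_-)}\longrightarrow\rho(u)+\kappa u,\qquad \kappa=\frac{\sigma'_-}{\sigma'_+-\sigma'_-}, \tag{3}$$
uniformly for bounded $u$. So $u\Rightarrow_1\rho(u)+\kappa u$. One neuron can also copy $u$: first shift $u$ by a large coefficient to a side on which this function has nonzero slope.

Fix a linear function $t$ that is injective on $X$, and order $X$ by it. The *hinge* with *knot* $\tau$ is $\rho(t-\tau)$. A *spline* is an affine combination of $t$ and hinges. Our knots are never values of $t$ on $X$.

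The next lemma stores one label for each pair consisting of a neuron and an interval between knots.

**Lemma V.1.** *Let $Y\subseteq X$ be divided into $p$ consecutive runs of $k$ points, with one knot between each two consecutive runs. For every signal $r$ that is nonnegative on $Y$, there are splines $q_1,\dots,q_k$ with these knots such that*
$$\sum_{i=1}^k(-1)^{i-1}\rho(q_i)=r\quad\text{on }Y .$$

*Proof.* Let *batch $i$* consist of the $i$th point from the left in each odd run and the $i$th point from the right in each even run.

A spline can take arbitrary values on one batch, and can be chosen to depend linearly on them. Indeed, start with a constant on the first interval. On each later interval, the value at the left knot and the value at the batch point determine the next piece.

In the same way, construct a spline $z_i$ vanishing on batch $i$, but start with slope $1$. Its values at successive knots alternate in sign, so it increases on odd runs and decreases on even ones. Hence $z_i$ is negative on earlier batches and positive on later batches.

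Put $r_1=r$. Suppose $r_i$ is nonnegative on $Y$ and vanishes on the batches before $i$. Take a spline agreeing with $r_i$ on batch $i$, and add a large multiple of $z_i$. The result $q_i$ is at most $0$ on earlier batches and at least $r_i$ on later ones. Thus
$$r_{i+1}=\rho(q_i)-r_i$$
is nonnegative on $Y$ and vanishes on batches $1,\dots,i$. Finally $r_{k+1}=0$ on $Y$, which is the claim. ∎

The lemma constrains the $q_i$ only on $Y$. Two further knots let us set $q_i=t-\tau_i$ on the data to the right of $Y$. There the same neurons compute fresh hinges for the next layer. Iterating this, and storing further labels in small tilts of the first layer's hyperplanes, gives the following.

**Proposition V.2.** *Suppose $\sigma$ has a corner. Put*
$$a=\Big\lfloor\frac{m_1-G-1}{G+4}\Big\rfloor,\qquad k_\ell=m_\ell-2G-3\quad(\ell\ge2).$$
*Let $1\le D\le d+1$. The network memorises every set of*
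$$N(D)=aGD+aGk_2+\sum_{\ell=3}^L(k_{\ell-1}-1)k_\ell$$
*points in which any $D$ points are affinely independent. In particular, $n_{\rm all}\ge N(1)$ and $n_{\rm gen}\ge N(d+1)$.*

The proof is in Appendix A.

## VI. Example: a small network and a large one

Take a smooth non-polynomial activation and two hidden layers of widths $2$ and $4$. By Lemma IV.1 the first layer supplies $(t,t^2)$. With $u_1=t^2$ and $u_i=\alpha_i+\beta_it$ for $i=2,3,4$, the second supplies
$$B_4(u)=\sigma_4t^8+3\sigma_3t^4u_2+\sigma_2(2t^2u_3+u_2^2)+\sigma_1u_4 .$$
The coefficients of $t^5,t^4,\dots,1$ are
$$3\sigma_3\beta_2,\quad 3\sigma_3\alpha_2,\quad 2\sigma_2\beta_3,\quad \sigma_2(2\alpha_3+\beta_2^2),\quad \sigma_1\beta_4+2\sigma_2\alpha_2\beta_2,\quad \sigma_1\alpha_4+\sigma_2\alpha_2^2 .$$
Each introduces one new unknown linearly, as Lemma IV.5 predicts. This network therefore memorises any six points.

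Now take $d=784$ and four hidden layers of width $1024$, so that $W=3{,}953{,}665$. Here $G=32$, $a_\ell=30$ and $M_\ell=960$. Proposition IV.6 gives $n_{\rm gen}\ge3{,}403{,}710$, which is $86\%$ of the upper bound.

## VII. Discussion

We have found the leading term of the memory capacity of deep fully connected networks, for generic and for arbitrary data. The argument has three parts:

- Approximate constructions that are continuous in the labels compose, and give exact fits.
- One set of neurons can both store labels and provide features.
- Connecting successive layers costs only $O(\mu^{-1/2})$ of each layer's capacity.

We end by placing these among earlier results and noting what they leave open.

### A. Earlier constructions

The closest results are those of Yun, Sra and Jadbabaie [15] and Madden [8]. Corollary III.2 improves on the roughly $4\sqrt n$ ReLU neurons of [15], and on the $2\sqrt{3n}$ sigmoid neurons with which Huang [7] fits $n$ labels approximately.

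Several ingredients are borrowed. The alternating batches in Lemma V.1 come from [15]; related spline constructions in deep ReLU networks appear in [6]. Using a difference of two ReLUs as a gate, as we do in Appendix A, follows [3]. Extracting powers from a smooth activation by finite differences is a standard device of approximation theory [11]. The triangular solution in Lemma IV.5 is in the spirit of preconditioned polynomial evaluation [10]. What is added here is the double use of neurons, together with the means of reading out the stored labels without losing a constant factor.

### B. Discrete labels and precision

The upper bounds rely on the labels being real. For binary labels on all generic sets, Sontag [12] proves a bound of $2W+1$ for analytic definable activations. For well-separated points with finitely many label values, about $\sqrt n$ parameters suffice up to logarithms [13]. We do not determine the constant for binary labels. Our constructions also give no useful bound on the size of the weights.

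### C. Other architectures

Our proof needs a second hidden layer, and says nothing about networks with only one; for those see [3], [9]. We have not treated vector outputs, or activations such as $\rho^2$ that are piecewise polynomial without a corner. Nor do we know whether the relative error $O(\mu^{-1/2})$ in Theorem III.1 can be reduced to $O(\mu^{-1})$.

## Appendix

### A. Proof of Proposition V.2

We first suppose $\kappa=0$ in (3), so that $u\Rightarrow_1\rho(u)$. We repeatedly use the following observation.

$(\dagger)$ *Two hinges with distinct knots in the same gap of $X$ span all functions on $X$ that vanish to the left of the gap and are affine in $t$ to its right.*

**Layout.** Divide $X$, from left to right, into sets
$$Y_1,Z_1,\dots,Y_a,Z_a,\ X_3,\dots,X_L .$$
Here $Y_j$ consists of $G$ runs of $k_2$ points, and $Z_j$ consists of $G$ runs $Z_{j1},\dots,Z_{jG}$ of $D$ points. For $\ell\ge3$, the set $X_\ell$ consists of $k_{\ell-1}-1$ runs of $k_\ell$ points. Put $X_1=\bigcup_jZ_j$ and $X_2=\bigcup_jY_j$, and write $X_{\le\ell}$ and $X_{>\ell}$ for the evident unions.

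For $\ell\ge2$, choose $\theta_\ell$ in the gap just to the right of $X_{\le\ell}$. For $\ell\ge3$, let $T_\ell$ consist of one knot between each two consecutive runs of $X_\ell$ and two knots in the gap just to its right. Then $|T_\ell|=k_{\ell-1}$.

Call layer $\ell\ge2$ *ready* if it jointly supplies:

- $t$ and $\rho(\theta_\ell-t)$;
- a signal $F$ equal to $y$ on $X_{\le\ell}$;
- when $\ell<L$, for each $\tau\in T_{\ell+1}$, a signal equal to $\rho(t-\tau)$ on $X_{>\ell}$.

By Proposition II.5 it suffices to show that layer $L$ is ready.

**Layer 2 is ready.** Place a knot $\tau_{jg}$ in the gap just after the $g$th run of $Y_j$. Place two auxiliary knots in the gap just after each $Y_j$ and each $Z_j$. Let $\mathcal P$ be the space of splines with only these $4a$ auxiliary knots. By $(\dagger)$, it contains every function on $X$ that is affine in $t$ separately on each $Y_j$, on each $Z_j$, and on $X_{>2}$.

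Apply Lemma V.1 on $X_2$ to $y+C$, with $C$ large, using all the $\tau_{jg}$ but the last. We obtain splines $q_1,\dots,q_{k_2}$ such that
$$F'=\sum_i(-1)^{i-1}\rho(q_i)-C$$
equals $y$ on $X_2$. If $L\ge3$, use the last two auxiliary knots to modify the $q_i$ so that $q_i=t-\tau_i$ on $X_{>2}$, where $T_3=\{\tau_1,\dots,\tau_{k_2}\}$.

It remains to supply the signal $E$ that equals $y-F'$ on $X_1$ and vanishes elsewhere. Each $Z_{jg}$ is affinely independent. Solving in lexicographic order, we can therefore choose affine functions $w_{jg}$ of $x$ with
$$\sum_{j'\le j,\ g'\le g}w_{j'g'}=E\quad\text{on }Z_{jg}. \tag{4}$$

Let layer $1$ supply $t$, the auxiliary hinges, and the tilted hinges
$$h_{jg}=\rho(t-\tau_{jg}+\delta w_{jg}).$$
This takes $1+4a+aG\le m_1-G$ neurons. Choose $\bar h_{jg}\in\mathcal P$ agreeing with $\rho(t-\tau_{jg})$ on $X_1$, and put
$$r_g=\delta^{-1}\sum_{j=1}^a(h_{jg}-\bar h_{jg}).$$
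On any compact set of label vectors, the tilts change no signs once $\delta$ is small. Then $r_g=\sum_{j'\le j}w_{j'g}$ on $Z_j$.

Choose a fixed $\chi_g\in\mathcal P$ that is positive on the runs $Z_{jg'}$ with $g'\ge g$ and negative on the rest of $X$. For a large coefficient $C'$, chosen after $\delta$, the gate
$$\rho(C'\chi_g+r_g)-\rho(C'\chi_g)$$
equals $r_g$ where $\chi_g>0$ and vanishes elsewhere. By (4), the sum $E^\delta$ of these $G$ gates tends to $E$ as $\delta\to0$.

Let $q_i^\delta$ be $q_i$ with each hinge $\rho(t-\tau_{jg})$ replaced by $h_{jg}$, so that $q_i^\delta\to q_i$. With $k_2+2G+2=m_2-1$ neurons, layer $2$ supplies $t$, $\rho(\theta_2-t)$, $E^\delta$ and all the $\rho(q_i^\delta)$. Letting $\delta\to0$ and taking $F=F'+E$ shows that it is ready.

**Readiness propagates.** Suppose layer $\ell<L$ is ready. It supplies $\rho(t-\theta_\ell)=t-\theta_\ell+\rho(\theta_\ell-t)$. Subtracting a large multiple of this from $F$, we may assume $F\le y$ on $X_{>\ell}$.

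Apply Lemma V.1 to $y-F$ on $X_{\ell+1}$, obtaining splines $q_1,\dots,q_{k_{\ell+1}}$. If $\ell+1<L$, use $(\dagger)$ and the last two knots of $T_{\ell+1}$ to arrange that $q_i=t-\tau_i$ on $X_{>\ell+1}$, where the $\tau_i$ now list $T_{\ell+2}$.

Layer $\ell$ supplies signals $u_i$ equal to $q_i$ on $X_{>\ell}$. Subtracting a large multiple of $\rho(\theta_\ell-t)$ makes $u_i\le0$ on $X_{\le\ell}$. With $k_{\ell+1}+3\le m_{\ell+1}$ neurons, layer $\ell+1$ supplies the $\rho(u_i)$, together with $t$, $\rho(\theta_{\ell+1}-t)$ and $F$. The signal
$$F+\sum_i(-1)^{i-1}\rho(u_i)$$
equals $y$ on $X_{\le\ell+1}$, and $\rho(u_i)=\rho(t-\tau_i)$ on $X_{>\ell+1}$. So layer $\ell+1$ is ready.

**General corners.** If $\kappa\ne0$, a neuron meant to supply $\rho(u)$ supplies $\rho(u)+\kappa u$. We remove the extra terms as follows.

For each hinge, tilted or not, and for each $\rho(\theta_\ell-t)$, subtract the corresponding $\kappa(t-\tau)$ or $\kappa(\theta_\ell-t)$, using the copy of $t$. This is correct wherever readiness requires it. The tilted hinges retain an error $\kappa\delta w_{jg}$, which does not affect the limit $q_i^\delta\to q_i$. It adds $\kappa\sum_jw_{jg}$ to $r_g$. We cancel this by copying these $G$ sums with the $G$ spare neurons of layer $1$.

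In layer $2$, the spare neuron copies $\sum_i(-1)^{i-1}q_i^\delta+\sum_gr_g$. We subtract $\kappa$ times this when forming $F$, before letting $\delta\to0$. In later layers, we copy $F-\kappa\sum_i(-1)^{i-1}u_i$ in place of $F$. ∎

### B. Counting

Write $\eta=\mu^{-1/2}<1/10$. For every $\ell$ we have $G\le\eta m_\ell$ and $1\le\eta m_\ell/10$. Also $1/G\le1.2\eta$ and $1/(G+4)\le\eta$.

In the smooth case, $M_\ell\ge m_\ell-2G\ge(1-2\eta)m_\ell$. Hence
$$M_\ell-a_\ell-1=M_\ell(1-1/G)-1\ge(1-4\eta)m_\ell .$$
It follows that $N_0\ge(1-6\eta)H$ and $N_1\ge(1-4\eta)(d-1)m_1$.

In the case of a corner,
$$aG\ge\frac{G(m_1-2G-4)}{G+4}\ge(1-4\eta)m_1-2G\ge(1-6\eta)m_1,$$
and $k_\ell-1\ge(1-3\eta)m_\ell$. It follows that $N(D)\ge(1-9\eta)(Dm_1+H)$.

In both cases, therefore,
$$n_{\rm all}\ge(1-9\eta)H,\qquad n_{\rm gen}\ge(1-9\eta)\big((d-1)m_1+H\big).$$
By (1), $(d-1)m_1+H\ge W-5\eta^2H\ge(1-\eta)W$. This gives the lower bounds of Theorem III.1. ∎
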